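\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Dh}{\widehat D}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}

\begin{document}

\title{Counting roots of recurrence relations for four-manifold invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K41; Secondary 57R58, 14H60}

\begin{abstract}
Kronheimer and Mrowka's structure theorem for Donaldson's invariants is
given a short proof, together with their lower bound for the genus of an
embedded surface. A surface of genus $g$ yields a universal recurrence
relation of order $2g$. Both theorems follow from the order alone, by
counting roots. The roots of the relation are never calculated, and neither
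are the invariants of any manifold of simple type.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth, closed, oriented, simply connected 4-manifold with
$b^+(X)$ odd and at least three. Donaldson \cite{D90} used the instanton
moduli spaces of $X$ to define a sequence of polynomials on $H_2(X,\R)$.
Kronheimer and Mrowka \cite{KM94} discovered that, when $X$ has \emph{simple
type}, the whole sequence is determined by finitely many rational numbers and
finitely many integral cohomology classes, the \emph{basic classes}. They
also showed that these classes bound the genus of embedded surfaces.

Their proof, given in full in \cite{KM95}, draws recurrence relations from
the theory of singular instantons and identifies them with the help of
elliptic surfaces. Fintushel and Stern \cite{FS95} obtained the structure
theorem, and a version of the bound for immersed spheres, from relations for
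embedded spheres of arbitrary negative square. The proof closest to ours is
that of Mu\~noz \cite{Mu00}. It starts from the eigenvalues of the
Fukaya--Floer homology of $S^1\times\Sigma$, found in \cite{Mu99b} by
deforming a presentation of the ordinary Floer ring \cite{Mu99a}. That
presentation is built by induction on the genus, and its unknown constants
are fixed by the invariants of fibre sums of blown-up elliptic surfaces,
which were computed in \cite{Mu97} using the structure theorem. Daemi, Iida
and Scaduto \cite{DIS}, working in rank three, find the eigenvalues by
bounding their number and matching the bound with a list of eigenvalues
already known to occur.

Much of the labour in these arguments goes into finding out what the
relations are. Our observation is that one need not find out. Suppose only
that each genus $g$ has some universal relation of order $2g$. If $S$ is a
class of square $n>0$, then $mS$ is represented by a surface with
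$2g=nm^2+O(m)$. Blowing up this surface turns each exponent of the Donaldson
series into a progression of $nm^2-1$ roots of the relation. There is no room
for two disjoint progressions of this length, and that is the structure
theorem. The room left over by one of them is the genus bound.

This count appears to be new. It replaces the presentation of the Floer
ring, the calculation of its eigenvalues, and all the examples. Fukaya--Floer
homology is not needed either, because the exceptional classes let us work
entirely with classes orthogonal to the surface. The devices of passing to
large multiples and of blowing up to square zero are Kronheimer and Mrowka's.

Section~2 states the theorems and the relation, and section~3 illustrates the
count. Section~4 deduces everything from two lemmas. These are essentially
known, but we prove them in sections~5 and~6 so that the cost of the whole
argument can be seen. Apart from the construction of the invariants, the
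gauge theory we quote is Floer's gluing theorem, the Morse--Bott bound on the
rank of Floer homology, Ruberman's relation for a sphere of square $-2$, and
the blow-up formula through order three.

\section{Statement of results}

Unless we say otherwise, closed 4-manifolds are as in the first sentence of
the paper and carry a homology orientation. Surfaces are closed, oriented and
smoothly embedded. We identify $H_2$ with $H^2$ and write $Q(h)=h\cdot h$.

Let $\A(X)$ be the polynomial algebra on $H_2(X,\CC)$, placed in degree $2$,
and the point class $x$, placed in degree $4$. For each $w\in H^2(X,\Z)$ the
Donaldson invariant is a linear map $D^w_X:\A(X)\to\CC$, rational on rational
classes. We use the conventions of \cite{KM95,FS96}, in which $\mu$ is the
slant product with $-\frac14p_1$. Then $D_X^{w+2a}=(-1)^{a\cdot a}D_X^w$, and
$D^w_X$ vanishes in degree $2d$ unless
\begin{equation}\label{degree}
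 d\equiv -w\cdot w-\tfrac32(1+b^+)\pmod 4 .
\end{equation}
Call the pair $(X,w)$ \emph{simple} if $D^w_X((x^2-4)z)=0$ for all $z$. In
terms of
\[
 \Dh^w_X(z)=D^w_X\bigl((1+\tfrac x2)z\bigr),
\]
this says that $\Dh^w_X(xz)=2\Dh^w_X(z)$. The manifold $X$ has \emph{simple
type} if $(X,0)$ is simple; nothing is assumed about other $w$. The Donaldson
series $q$ and the reduced series $C$ are
\[
 q(h)=\Dh^0_X(\exp h),\qquad C=\exp(-Q/2)\,q .
\]
For the moment these are formal power series on $H_2(X,\R)$. They have
rational coefficients, and by \eqref{degree} each is even or odd. Here are
the two theorems of \cite{KM94}.

\begin{theorem}\label{structure}
Suppose $X$ has simple type. Then $q$ converges everywhere, and
\[
 q=\exp(Q/2)\sum_{s=1}^p a_se^{K_s}
\]
for some non-zero rationals $a_s$ and distinct classes $K_s\in H^2(X,\Z)$,
each of which reduces to $w_2(X)$ modulo $2$.
\end{theorem}

\begin{theorem}\label{genus}
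Suppose $X$ has simple type, and let $\Sigma\subset X$ be a connected surface
of genus $g$ with $[\Sigma]\ne0$ and $\Sigma\cdot\Sigma\ge0$. Then for every
$s$,
\[
 2g-2\ \ge\ \Sigma\cdot\Sigma+K_s\cdot\Sigma .
\]
\end{theorem}

If $q=0$ the sum is empty and there is nothing to prove. Otherwise both
theorems will follow from the next statement, in which $\partial_S$ is the
derivative in the direction $S$.

\begin{proposition}\label{relation}
For each $g\ge2$ there is a polynomial $P_g\in\CC[t]$ of degree $2g$ with the
following property. Let $X$ have simple type, and let $S\in H_2(X,\Z)$ be a
class of square $n\ge2$, represented by a connected surface of genus at most
$g$. Then
\[
 P_g(\partial_S+j)\,C=0\qquad\text{for } j=-n+2,\ -n+4,\ \dots,\ n-2 .
\]
\end{proposition}

All we shall know about $P_g$ is its degree and the fact that it depends only
on $g$.

\section{Examples}

Nothing in this section is used later. The $K3$ surface has $C=1$, and for
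each $g\ge2$ it contains a surface of genus $g$ and square $2g-2$.
Proposition~\ref{relation} then says that $P_g$ vanishes at the $2g-3$ even
integers from $4-2g$ to $2g-4$. So the degree $2g$ is within three of the
best possible, and a single basic class already uses up nearly all the roots.

To see how this excludes other series, suppose that some manifold had
$C=\cosh(L/2)$, where $L\cdot S=1$ for an integral class $S$ of square $n>0$.
Apply the proposition to $mS$ with $m$ large and odd. The exponents $\pm L/2$
give roots $\pm m/2+j$, where $j$ runs over $nm^2-1$ integers of one parity.
These $2nm^2-2$ roots are distinct. But $mS$ has a representative with
$2g=nm^2+O(m)$, so there are about twice as many as $P_g$ can have.

\section{Structure of the proof}

We first deduce the theorems from Proposition~\ref{relation}. For a surface
$\Sigma$ put
\[
 \delta(\Sigma)=-\chi(\Sigma)-\Sigma\cdot\Sigma .
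\]
If several surfaces meet only in positive transverse double points, smoothing
the crossings gives a surface representing the sum of their classes. Each
crossing adds $2$ to $-\chi$ and $2$ to the square, so $\delta$ is additive
under this operation.

\begin{proposition}\label{count}
Let $X$ have simple type, with $C\ne0$. Let $\Sigma$ be a connected surface
whose class $S$ has square $n>0$. Then $f(\partial_S)C=0$ for some monic
polynomial $f$. If $f$ has least possible degree, then each of its roots
$\lambda$ is simple, is an integer congruent to $n$ modulo $2$, and satisfies
$|\lambda|\le\delta(\Sigma)$.
\end{proposition}

\begin{proof}
Write $\delta=\delta(\Sigma)$. Take $m$ sections of the normal bundle of
$\Sigma$ in general position, each pair meeting in exactly $n$ points, all
positive. Smoothing gives a connected surface in the class $mS$, whose genus
$g_m$ satisfies
\begin{equation}\label{gm}
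 2g_m=nm^2+\delta m+2 .
\end{equation}
From now on $m$ is large, so that $2\le g_m\le g_{m+1}$. The set
\[
 J_m=\{\,j\in\Z : |j|<nm^2,\ j\equiv nm \bmod 2\,\}
\]
is a progression of $nm^2-1$ terms with step $2$.
Proposition~\ref{relation}, applied to $mS$, gives $P_g(m\partial_S+j)C=0$
for all $g\ge g_m$ and $j\in J_m$. Hence the minimal polynomial $f(t)$ exists
and divides each $P_g(mt+j)$. Let $\lambda\in\CC$ be a root of $f$ of
multiplicity $r$. Then, for $g\ge g_m$,
\begin{equation}\label{roots}
 \text{$P_g$ vanishes to order at least $r$ at each point of $m\lambda+J_m$.}
\end{equation}
We count these roots in three ways.

First take $g=g_m$. Then $r(nm^2-1)\le nm^2+\delta m+2$ for all large $m$, so
$r=1$.

Next take $g=g_{m+1}$. The sets $m\lambda+J_m$ and $(m+1)\lambda+J_{m+1}$
both consist of roots of $P_g$. Their sizes add up to $2nm^2+O(m)$, whereas
$P_g$ has degree $nm^2+O(m)$, so they meet. Thus $\lambda=j-j'$ with
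$j\in J_m$ and $j'\in J_{m+1}$, and this is an integer congruent to $n$
modulo $2$.

Finally, $C$ is even or odd, so $f(-t)=\pm f(t)$ and $-\lambda$ is also a
root of $f$. The progressions $m\lambda+J_m$ and $-m\lambda+J_m$ differ by a
shift of $m|\lambda|$ steps, which for large $m$ is less than their length.
Their union therefore has $nm^2-1+m|\lambda|$ elements. With $g=g_m$ in
\eqref{roots} we get
\[
 nm^2-1+m|\lambda|\ \le\ nm^2+\delta m+2 .
\]
Letting $m\to\infty$ gives $|\lambda|\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{structure}]
Assume $C\ne0$. The lattice $H_2(X,\Z)$ has a basis $S_1,\dots,S_b$ of
classes of positive square: extend a primitive class $S_1$ of positive square
to a basis, and add a large multiple of $S_1$ to the other members. Represent
each $S_i$ by a connected surface, and let $f_i$ be the minimal polynomial of
Proposition~\ref{count}. For each root $\lambda$ of $f_i$, let
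$\ell_{i,\lambda}$ be the Lagrange polynomial which is $1$ at $\lambda$ and
$0$ at the other roots. These polynomials have rational coefficients, and
$\sum_\lambda\ell_{i,\lambda}=1$. Because the roots are simple, $f_i$ divides
$(t-\lambda)\ell_{i,\lambda}$.

It follows that $C$ is the sum of the finitely many series
\[
 C_K=\ell_{1,\lambda_1}(\partial_{S_1})\cdots
     \ell_{b,\lambda_b}(\partial_{S_b})\,C ,
\]
where $\lambda_i$ is a root of $f_i$ and $K\in H^2(X,\Z)$ is defined by
$K\cdot S_i=\lambda_i$. We have $\partial_{S_i}C_K=\lambda_iC_K$ for every
$i$, so $C_K=C_K(0)e^K$, and $C_K(0)$ is rational. Also
$K\cdot S_i\equiv S_i\cdot S_i$ modulo $2$ for every $i$, so $K$ reduces to
$w_2(X)$ by Wu's formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{genus}]
Since $f(\partial_S)C=\sum_s a_sf(K_s\cdot S)e^{K_s}$, the roots in
Proposition~\ref{count} are the numbers $K_s\cdot S$. So
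$K_s\cdot\Sigma\le\delta(\Sigma)$ whenever $\Sigma\cdot\Sigma>0$, which is
the assertion in that case.

The case $\Sigma\cdot\Sigma=0$ reduces to this one, as in \cite{KM95}. Since
$[\Sigma]\ne0$, there is a connected surface $T$ transverse to $\Sigma$ with
$T\cdot\Sigma>0$. Cancel intersections of opposite sign by adding tubes to
$T$ along arcs in $\Sigma$, until only positive ones remain. Smoothing the
union of $T$ with $m$ disjoint parallel copies of $\Sigma$ gives a connected
surface, whose square is positive for large $m$. Hence
\[
 K_s\cdot(m\Sigma+T)\ \le\ m\,\delta(\Sigma)+\delta(T).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

It remains to prove Proposition~\ref{relation}. Gauge theory enters through
the two lemmas below. For a surface $\Sigma$ in a 4-manifold $W$, let
$\A(\Sigma^\perp)\subset\A(W)$ be the subalgebra generated by $x$ and the
classes orthogonal to $\Sigma$.

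\begin{lemma}\label{zero}
For each $g\ge2$ there is a polynomial $P_g$ of degree $2g$ with the
following property. If $(W,w)$ is simple and $\Sigma\subset W$ is a connected
surface of genus $g$ with $\Sigma\cdot\Sigma=0$ and $w\cdot\Sigma=1$, then
\[
 \Dh^w_W\bigl(P_g(\Sigma)z\bigr)=0\qquad\text{for all }z\in\A(\Sigma^\perp).
\]
\end{lemma}

\begin{lemma}\label{blowup}
Let $(W,w)$ be simple, and let $W'=W\#\CPbar$ have exceptional class $e$.
Then $(W',w)$ and $(W',w+e)$ are simple, and for $z\in\A(W)$,
\begin{align*}
 \Dh^{w}_{W'}\bigl(z\exp(te)\bigr)&=\exp(-t^2/2)\cosh t\ \Dh^w_W(z),\\
 \Dh^{w+e}_{W'}\bigl(z\exp(te)\bigr)&=\exp(-t^2/2)\sinh t\ \Dh^w_W(z).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{relation}]
Add trivial handles to the surface until its genus is $g$, and blow up $n$ of
its points. The proper transform $\Sigma\subset W=X\#n\CPbar$ has genus $g$
and class $S-e_1-\dots-e_n$. Thus $\Sigma\cdot\Sigma=0$, and $w=e_1$
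satisfies $w\cdot\Sigma=1$. Write a general class in $H_2(W)$ as
$y=h+\sum t_ie_i$ with $h\in H_2(X)$. By Lemma~\ref{blowup}, $(W,w)$ is
simple and
\[
 \Dh^w_W(\exp y)=\exp(y\cdot y/2)\;C(h)\,\sinh t_1\cosh t_2\cdots\cosh t_n .
\]
Applying $P_g(\partial_\Sigma)$ to the left side gives
$\Dh^w_W(P_g(\Sigma)\exp y)$, which by Lemma~\ref{zero} vanishes on the
hyperplane $y\cdot\Sigma=0$. The vector $\Sigma$ lies in this hyperplane, and
there $y\cdot y$ is constant in the direction $\Sigma$. So the factor
$\exp(y\cdot y/2)$ may be cancelled. Expanding the hyperbolic functions and
using $\partial_\Sigma=\partial_S-\sum\partial/\partial t_i$, we find
\[
 \sum_{\epsilon\in\{\pm1\}^n}\epsilon_1\,
 \exp\Bigl(\sum_i\epsilon_it_i\Bigr)\,
 P_g\Bigl(\partial_S-\sum_i\epsilon_i\Bigr)C(h)=0
 \qquad\text{when } h\cdot S+\sum_it_i=0 .
\]
Use $h$ and $t_1,\dots,t_{n-1}$ as free coordinates on the hyperplane. The
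exponential becomes
\[
 \exp(-\epsilon_n\,h\cdot S)\,
 \exp\Bigl(\sum_{i<n}(\epsilon_i-\epsilon_n)t_i\Bigr).
\]
The vector $(\epsilon_i-\epsilon_n)_{i<n}$ is zero when all the signs agree,
and otherwise it is non-zero and determines $\epsilon$. Distinct exponentials
in $t_1,\dots,t_{n-1}$ are linearly independent over the power series in $h$.
Hence $P_g(\partial_S-\sum\epsilon_i)C=0$ whenever the signs do not all
agree, and then $-\sum\epsilon_i$ takes exactly the stated values of $j$.
\end{proof}

\section{Surfaces of square zero}

To prove Lemma~\ref{zero} we take one relation in the cohomology of the
moduli space of flat connections on $\Sigma$ and lift it to Floer homology,
without calculating the correction terms.

Fix a Riemann surface $\Sigma$ of genus $g\ge2$. Let $N$ be the moduli space
of projectively flat $U(2)$ connections on $\Sigma$ with fixed determinant of
odd degree, or equivalently of stable rank-two bundles with that determinant.
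It is a closed oriented manifold of dimension $6g-6$, independent of the odd
degree chosen, and there is a universal bundle $E\to N\times\Sigma$. Put
\[
 \A(\Sigma)=\CC[\Sigma,x]\otimes\Lambda^*H_1(\Sigma,\CC),
\]
with $H_1$ in degree $3$. The slant product with $c_2(E)-\frac14c_1(E)^2$
defines a homomorphism of graded rings $\mu:\A(\Sigma)\to H^*(N,\CC)$. It is
surjective, by a theorem of Newstead \cite{New,AB}.

The relation we need is the lowest of Mumford's; see \cite{AB}, and
\cite{KN,Zag} for its exact form. Its leading term is enough for us.

\begin{lemma}\label{mumford}
The class $\alpha=\mu(\Sigma)$ satisfies $\alpha^g\in I$, where $I$ is the
ideal generated by $\mu(x)$ and $\mu(H_1(\Sigma))$.
\end{lemma}

\begin{proof}
Take the degree to be $4g-3$, and let $\sigma$ be the positive generator of
$H^2(\Sigma)$. Since $H^1(N)=0$, we have $c_1(E)=a+(4g-3)\sigma$ with
$a\in H^2(N)$. Modulo $I$, the class $c_2-\frac14c_1^2$ is $\alpha\sigma$,
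which has square zero. Therefore
$\operatorname{ch}E\equiv\exp(c_1(E)/2)\,(2-\alpha\sigma)$.

Let $L\to\operatorname{Jac}\times\Sigma$ be the normalized Poincar\'e bundle
of degree zero. Then $\operatorname{ch}L=1+\eta-\theta\sigma$, where
$\eta\in H^1(\operatorname{Jac})\otimes H^1(\Sigma)$ and $\theta$ is the
theta class. A stable bundle of slope greater than $2g-2$ has no $H^1$, so
the direct image of $E\otimes L$ on $N\times\operatorname{Jac}$ is a vector
bundle $V$ of rank $2g-1$. The Grothendieck--Riemann--Roch formula gives
\[
 \exp(-a/2)\operatorname{ch}V\equiv(2g-1)-(\alpha+2\theta)\pmod I .
\]
So the Chern roots of $V$, each shifted by $-a/2$, have first power sum
$-(\alpha+2\theta)$ and all higher power sums zero, modulo $I$. By Newton's
identities their elementary symmetric function of degree $2g$ is congruent to
$(\alpha+2\theta)^{2g}/(2g)!$. This function vanishes, because there are only
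$2g-1$ roots. Integrating over the Jacobian, where $\theta^g\ne0$, we obtain
$\alpha^g\in I$.
\end{proof}

Now let $\HF$ be the $\Z/4$-graded instanton Floer homology of
$S^1\times\Sigma$, with complex coefficients, for the $SO(3)$ bundle whose
$w_2$ is dual to the circle. This bundle has no reducible flat connections.
We quote two standard facts.

\smallskip
\noindent\textbf{(A)} \emph{The rank bound}: $\dim\HF\le\dim H^*(N,\CC)$.

\smallskip
This is the Morse--Bott inequality for the Chern--Simons functional, whose
critical set is a non-degenerate copy of $N$; see \cite[\S3]{DX}. Equality
holds by \cite{DS,Fl}, as recorded in \cite[Theorem~1]{Mu99a}, but the
inequality is all we use.

\smallskip
\noindent\textbf{(B)} \emph{The gluing theorem} (\cite{BD,D02}; in this form,
\cite[Proposition~4]{Mu99a}). The relative invariants of $D^2\times\Sigma$
define a linear map $\phi:\A(\Sigma)\to\HF$ with the following property. Let
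$\Sigma\subset W$ have square zero, let $w\cdot\Sigma=1$, and let $z$ be a
product of homology classes of $W\setminus\Sigma$ of dimension at most two.
Then the linear function
\[
 u\longmapsto\bigl(D^w_W+D^{w+\Sigma}_W\bigr)(uz)
\]
on $\A(\Sigma)$ factors through $\phi$. The same holds for
$W=S^2\times\Sigma$, where $b^+=1$, provided the invariants are taken in a
metric with a long neck along $S^1\times\Sigma$.

\smallskip
The lifting argument which follows is Mu\~noz's \cite{Mu97,Mu99a}.

\begin{lemma}\label{lift}
If $u\in\A(\Sigma)$ is homogeneous of degree $k$ and $\mu(u)=0$, then
$\phi(u)=\phi(u')$ for some $u'$ all of whose terms have degree less than
$k$.
\end{lemma}

\begin{proof}
Take $W=S^2\times\Sigma$ with $w$ dual to $S^2$. The moduli spaces for $w$
and $w+\Sigma$ have dimension $6g-6+8\kappa$, where $\kappa=-\frac14p_1$.
They are empty for $\kappa<0$. The value $\kappa=0$ occurs only for $w$, and
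gives the flat connections pulled back from $\Sigma$, which form a regular
copy of $N$. So in degrees up to $6g-6$ the functional
$D^w_W+D^{w+\Sigma}_W$ on $\A(\Sigma)$ is $\pm\int_N\mu(\,\cdot\,)$.

Suppose $\phi(v)=0$, and let $v_l$ be the part of $v$ of highest degree $l$.
Apply (B) with $z\in\A(\Sigma)$ of degree $6g-6-l$, carried by a parallel
copy of $\Sigma$. This gives $\int_N\mu(v_l)\mu(z)=0$ for all such $z$. Since
$\mu$ is onto, Poincar\'e duality shows that $\mu(v_l)=0$, a conclusion which
is automatic if $l>6g-6$. Thus
\begin{equation}\label{top}
 \text{the top-degree part of an element of $\ker\phi$ lies in $\ker\mu$.}
\end{equation}

Choose a graded subspace $U\subset\A(\Sigma)$ which $\mu$ maps isomorphically
to $H^*(N,\CC)$. By \eqref{top}, $\phi$ is injective on $U$, and then
$\phi(U)=\HF$ by (A). So $\phi(u)=\phi(u')$ for some $u'\in U$. Suppose $u'$
had a non-zero top part $u'_l$ with $l\ge k$. Then $u-u'$ would have degree
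at most $l$, and its part of degree $l$ would have image $-\mu(u'_l)\ne0$.
This contradicts \eqref{top}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{zero}]
By Lemma~\ref{mumford} and the surjectivity of $\mu$, there is a homogeneous
$u\in\ker\mu$ of degree $2g$ which is congruent to $\Sigma^g$ modulo $x$ and
$H_1(\Sigma)$. Take $u'$ as in Lemma~\ref{lift}, and let $R(\Sigma,x)$ be the
result of setting $H_1(\Sigma)$ to zero in $u-u'$. This polynomial is monic
of degree $g$ in $\Sigma$, and it has been chosen without reference to $W$.

Since $W$ is simply connected, $H_1(\Sigma)$ maps to zero in $W$. Every class
orthogonal to $\Sigma$ comes from $W\setminus\Sigma$. So (B) shows that
$D^w_W+D^{w+\Sigma}_W$ vanishes on the ideal of $\A(\Sigma^\perp)$ generated
by $R(\Sigma,x)$.

Let $\iota$ be the automorphism of $\A(\Sigma^\perp)$ which multiplies
elements of degree $2d$ by $i^d$, where $i=\sqrt{-1}$. Since
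$(w+\Sigma)^2=w^2+2$, it follows from \eqref{degree} that
$(D^w_W+D^{w+\Sigma}_W)\circ\iota$ is a non-zero multiple of
$D^w_W-D^{w+\Sigma}_W$. The difference therefore vanishes on the ideal
generated by $\iota^{-1}R=R(-i\Sigma,-x)$. Both the sum and the difference
vanish on multiples of $R(\Sigma,x)R(-i\Sigma,-x)$, and hence so do $D^w_W$
and $\Dh^w_W$. As $(W,w)$ is simple, we may put $x=2$ in the argument of
$\Dh^w_W$. The lemma holds with
\[
 P_g(t)=R(t,2)\,R(-it,-2).\qedhere
\]
\end{proof}

\section{Blowing up}

Lemma~\ref{blowup} is due to Kronheimer and Mrowka, and is a special case of
Fintushel and Stern's general formula \cite{FS96}. We follow the method of
\cite{FS96}, which is independent of the structure theorem; in the case at
hand it needs no elliptic functions. It starts from two facts of low degree,
valid without any simple type hypothesis. Both come from a dimension count
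and a local calculation at a single reducible connection.

\smallskip
\noindent\textbf{(C)} \emph{The first coefficients}
\cite[Lemma~2.3]{FS96}. For $W'=W\#\CPbar$, $w\in H^2(W,\Z)$, $z\in\A(W)$ and
$k\le3$,
\begin{equation}\label{FG}
 D^w_{W'}(ze^k)=D^w_W(zF_k),\qquad D^{w+e}_{W'}(ze^k)=D^w_W(zG_k),
\end{equation}
where $(F_0,\dots,F_3)=(1,0,0,0)$ and $(G_0,\dots,G_3)=(0,1,0,-x)$.

\smallskip
\noindent\textbf{(D)} \emph{Ruberman's relation}
\cite[Theorems~2.1 and~2.2]{FS96}. If $\tau$ is the class of an embedded
sphere of square $-2$ and $c\cdot\tau=0$, then
$D^c(\tau^2z)=2D^{c+\tau}(z)$ for all $z\in\A(\tau^\perp)$.

\begin{proof}[Proof of Lemma~\ref{blowup}]
We show by induction on $k$ that \eqref{FG} holds for all $W$, $w$ and $z$,
with universal polynomials $F_k,G_k\in\mathbb Q[x]$. In $W\#2\CPbar$, the
class $\tau=e_1-e_2$ is represented by a sphere and is orthogonal to
$\rho=e_1+e_2$. Apply (D) with $c=w$ and with $c=w+\rho$. The rule
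$D^{c+2a}=(-1)^{a\cdot a}D^c$ turns the results into
\begin{equation}\label{two}
 D^w(z\tau^2\rho^r)=-2D^{w+\rho}(z\rho^r),\qquad
 D^{w+\rho}(z\tau^2\rho^r)=-2D^{w}(z\rho^r),
\end{equation}
for $z\in\A(W)$ and $r\ge0$.

Let $k\ge4$. For $a,b<k$, two uses of the inductive hypothesis let us replace
$e_1^ae_2^b$ by $F_aF_b$ under $D^w$, and by $G_aG_b$ under $D^{w+\rho}$,
and then evaluate by $D^w_W$. In the first identity of \eqref{two} with
$r=k-2$, the only other monomials are $e_1^k$ and $e_2^k$. By (C) they
contribute $2D^w_{W'}(ze^k)$. In the second identity with $r=k-1$, the other
monomials are $e_1^{k+1}$ and $e_2^{k+1}$, which contribute nothing, and
$e_1^ke_2$ and $e_1e_2^k$, which contribute $2(k-3)D^{w+e}_{W'}(ze^k)$.
Solving for these two quantities defines $F_k$ and $G_k$ in terms of their
predecessors, and completes the induction.

Put $F=\sum F_kt^k/k!$ and $G=\sum G_kt^k/k!$. The two recursions just
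described are the coefficients of $t^{k-2}$ and $t^{k-1}$, respectively, in
\[
 FF''-(F')^2=-G^2,\qquad GG''-(G')^2=-F^2 .
\]
The functions $\exp(-t^2/2)\cosh t$ and $\exp(-t^2/2)\sinh t$ satisfy these
equations, because their logarithms have second derivatives $-\tanh^2t$ and
$-\coth^2t$. Their expansions begin $1+O(t^4)$ and $t-t^3/3+O(t^5)$, which
agrees with (C) at $x=2$. They are therefore the values of $F$ and $G$ at
$x=2$.

When $(W,w)$ is simple, replacing $z$ by $(1+x/2)z$ in \eqref{FG} now gives
the two formulae of the lemma. Replacing $z$ by $(x-2)z$ in those formulae
shows that $(W',w)$ and $(W',w+e)$ are simple.
\end{proof}

This completes the proofs of Theorems~\ref{structure} and~\ref{genus}.

\section{Questions}

The polynomial $R(\Sigma,x)$ and the series $F$ and $G$ were constructed
without the simple type condition, which served only to set $x=2$. Mu\~noz
\cite{Mu99b,Mu00} has shown that some power of $x^2-4$ annihilates the
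invariants of any 4-manifold with $b^+>1$, and that a form of
Theorem~\ref{structure} then holds with polynomial coefficients. Can these
results also be reached by counting roots?

A second question concerns bundles of higher rank. For ranks above three, the
authors of \cite{DIS} single out two missing ingredients: a dimension
calculation in the cohomology of the moduli space of stable bundles, and the
existence of enough eigenvalues. In rank two, Proposition~\ref{count} makes
the second unnecessary for the structure theorem. We do not know whether a
blow-up formula and a count of lattice points would do the same in general.

\end{document}
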